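# Viscosity solutions of complex Hessian equations by a two-point maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Cheng–Xu existence theorem for viscosity solutions of complex Hessian equations on compact Hermitian manifolds. One doubling-of-variables lemma gives the comparison principle, the uniform estimate and equicontinuity. The proof uses no smooth solvability theorem, no auxiliary Monge–Ampère equation and no integral estimate. When the right-hand side depends on the unknown, the original statement lacks a hypothesis, and we give the necessary and sufficient one.

## 1. Introduction

Let $(M,\omega)$ be a compact connected Hermitian manifold of complex dimension $n$, without boundary. Let $\chi$ be a continuous real $(1,1)$-form, and write $dd^c=i\partial\bar\partial$. For a real $(1,1)$-form $\alpha$, let $\lambda[\alpha]$ be its vector of eigenvalues with respect to $\omega$.

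Let $\Gamma$ be a closed convex symmetric cone with $[0,\infty)^n\subset\Gamma\subset\{\sum\lambda_i\ge0\}$. We assume:

- **(H1)** $f:\Gamma\to[0,\infty)$ is continuous, symmetric, concave and homogeneous of degree one. It is positive in $\operatorname{int}\Gamma$ and zero on $\partial\Gamma$.
- **(H2)** $\lambda[\chi]\in\operatorname{int}\Gamma$ everywhere on $M$.
- **(H3)** $f(s,1,\dots,1)\to\infty$ as $s\to\infty$.

These conditions follow from Assumption 1.1 of Cheng and Xu [CX1]. In particular, their determinant domination condition, $f(\lambda)\ge c_0(\lambda_1\cdots\lambda_n)^{1/n}$ on the positive orthant, implies (H3). Put $F(\alpha)=f(\lambda[\alpha])$.

**Theorem.** *Assume (H1)–(H3).*

1. *For every $G\in C(M)$ there is a unique constant $c=c(G)$ such that*
$$F(\chi+dd^cu)=e^{G+c},\qquad \lambda[\chi+dd^cu]\in\Gamma,$$
*has a viscosity solution $u\in C(M)$.*

2. *Let $G\in C(M\times\mathbb R)$ be nondecreasing in its second variable, with $F(\chi)\le e^{G(\cdot,C_0)}$ for some $C_0\in\mathbb R$. For the equation*
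$$F(\chi+dd^cu)=e^{G(x,u)},\qquad \lambda[\chi+dd^cu]\in\Gamma,\tag{1}$$
*the following are equivalent:*
   - *(a) there is a viscosity solution $u\in C(M)$;*
   - *(b) there is a bounded viscosity subsolution;*
   - *(c) $c(G(\cdot,s))\ge0$ for some $s\in\mathbb R$.*

   *In particular, a solution exists if $e^{G(\cdot,C_1)}\le F(\chi)$ for some $C_1\in\mathbb R$.*

3. *If $G\in C(M\times\mathbb R)$ is strictly increasing in its second variable, then (1) has at most one viscosity solution.*

The existence statements are the main theorem of [CX1] (Theorem 1.1), with one necessary correction. The uniqueness statements are also due to [CX1].

**The correction.** The arXiv version of [CX1] asserts that (1) is solvable whenever $G$ is increasing and $F(\chi)<e^{G(\cdot,C_0)}$. This is false. Take
$$e^{G(x,s)}=(1+e^s)F(\chi)(x).$$
At a maximum point of a solution $u$, the constant test function would give $F(\chi)\ge(1+e^{u})F(\chi)$, which is impossible. Since (b) is plainly necessary, part 2 proves the original assertion in every case in which it is true.

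### Previous proofs

Viscosity methods were developed for complex Monge–Ampère equations by Eyssidieux, Guedj and Zeriahi [EGZ]. Lu [L] treated $\sigma_k$-equations on domains and on homogeneous Hermitian manifolds.

The proof in [CX1] has three stages.

1. Smooth approximating equations are solved by the continuity method and Székelyhidi's a priori estimates [S]. These comprise a uniform estimate, a second-order estimate, a blow-up argument with a Liouville theorem, and Evans–Krylov theory.
2. The approximate solutions are shown to be precompact in $L^1$.
3. An $L^1$–$L^\infty$ stability estimate upgrades this to uniform convergence. Following Guo, Phong and Tong [GPT], it uses auxiliary Monge–Ampère equations, exponential integrability and De Giorgi iteration.

The sequel [CX2] extends part 1 by the same scheme to a larger class of smooth operators, including Hessian quotients with a strict subsolution.

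The simplest route we know of uses the recent work of Guo and Song [GS]. They remove the blow-up argument and shorten the proof of stability. This route still needs smooth solutions, and its stability estimate rests on the Hermitian Calabi–Yau theorem of Tosatti and Weinkove [TW] and on the estimates of Guo and Phong [GP].

### What is new

We dispense with all three stages. We examine the maximum points of
$$\theta u(x)-v(y)-\phi(|x-y|),\qquad 0<\theta<1,$$
for a subsolution $u$ and a supersolution $v$. One computation (Lemma 1) is used three times:

- with $\phi$ quadratic, it gives the comparison principle;
- with $\phi$ logarithmic and $\theta$ of order $1/\operatorname{osc}u$, it gives the uniform estimate, with the help of an elementary barrier;
- with $\phi$ logarithmic and $\theta$ near $1$, it gives equicontinuity.

The only results we quote from PDE theory are the three textbook facts (V1)–(V3) below, none of which contains an a priori estimate. We neither need nor reprove the smooth solvability and stability results of [CX1].

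Several ingredients are borrowed. Concave penalties were used by Ishii and Lions [IL] to prove regularity for uniformly elliptic equations. The logarithmic penalty resembles the Kiselman–Legendre transform in [D]. Comparing jets in orthonormal frames is in the spirit of Harvey and Lawson [HL], and the uniqueness proof in [CX1] also uses affine holomorphic maps and a rescaling of the solutions. The limit in Section 5 is the usual ergodic approximation [AL]. Finally, Hu and Zhou [HZ] mention a talk announcing a two-point proof of a Hölder estimate for the Monge–Ampère equation on Kähler manifolds. We have not seen that proof.

## 2. Preliminaries

**Matrices.** Extend $f$ by zero outside $\Gamma$; it remains continuous. For a Hermitian matrix $A$ write $F(A)=f(\lambda(A))$, and let $\mathcal C=\{A:\lambda(A)\in\Gamma\}$. Then
$$A,A'\in\mathcal C\quad\Longrightarrow\quad A+A'\in\mathcal C\ \text{ and }\ F(A+A')\ge F(A)+F(A').\tag{2}$$

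To see this, diagonalize $A+A'$, so that $\lambda(A+A')$ is the sum of the diagonals of $A$ and $A'$. By Schur's theorem, the diagonal of $A$ is a convex combination of permutations of $\lambda(A)$. It therefore lies in $\Gamma$, and $f$ is at least $F(A)$ there. The same holds for $A'$. Finally, $f$ is superadditive on $\Gamma$ by concavity and homogeneity.

The cone $\mathcal C$ contains all positive semidefinite matrices, and $F\ge0$ vanishes off $\mathcal C$. Hence (2) shows that $F$ is nondecreasing on all Hermitian matrices.

**Viscosity solutions.** Let $g:M\times\mathbb R\to(0,\infty)$ be continuous. A bounded upper semicontinuous function $u$ is a *subsolution for $g$* if
$$F(\chi+dd^c\psi)(x)\ge g(x,u(x))$$
whenever a $C^2$ function $\psi$ touches $u$ from above at $x$. A bounded lower semicontinuous function is a *supersolution for $g$* if the reverse inequality holds whenever $\psi$ touches it from below. A *solution* is a function that is both.

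Since $g>0$ and $f=0$ off $\Gamma$, these are the usual definitions. Upper test functions must satisfy $\lambda[\chi+dd^c\psi]\in\Gamma$, and nothing is required of lower test functions that violate this condition.

We use the following facts from the User's Guide [CIL]. Their proofs are local and use only continuity and degenerate ellipticity, so they apply on $M$.

**(V1) Theorem on sums** [CIL, Theorem 3.2]. Let $U$ be upper semicontinuous and $W$ lower semicontinuous near $0\in\mathbb R^m$. Suppose that $U(z)-W(w)-\Phi(z,w)$ has a local maximum at $(0,0)$, where $\Phi$ is $C^2$ with Hessian $Q$ at $(0,0)$. For each $\varepsilon>0$ there are quadratic forms $X,Y$ with
$$X(\xi)-Y(\zeta)\le Q(\xi,\zeta)+\varepsilon(|\xi|^2+|\zeta|^2).$$
Here $X$ is a limit of Hessians of $C^2$ functions touching $U$ from above at points $z_k$ with $(z_k,U(z_k))\to(0,U(0))$. Likewise $Y$ is such a limit for functions touching $W$ from below.

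**(V2) Perron's construction** [CIL, Lemmas 4.2 and 4.4]. Let $g$ be nondecreasing in its second variable. Suppose the subsolutions lying above a given subsolution are uniformly bounded. Then their supremum $w$ is a subsolution, and its lower semicontinuous envelope $w_*$ is a supersolution.

**(V3) Uniform limits** [CIL, Section 6]. If $u_k$ is a solution for $g_k$, $u_k\to u$ uniformly, and $g_k\to g$ locally uniformly, then $u$ is a solution for $g$.

## 3. The two-point lemma

Embed $M$ smoothly in some $\mathbb R^N$, and let $|x-y|$ denote the Euclidean distance. Constants may depend on this embedding and on $M,\omega,\chi,f$ without further mention.

**Lemma 1.** *For every $\delta\in(0,1)$ there is $\varepsilon\in(0,1)$ with the following property. Let $u$ be a subsolution for $g$, let $v$ be a supersolution for $h$, let $0<\theta\le1-\delta$, and let $\phi$ be smooth on $[0,\infty)$. Suppose that*
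$$\theta u(x)-v(y)-\phi(|x-y|)$$
*attains its maximum over $M\times M$ at $(x,y)$, and put $t=|x-y|$. Assume*
$$t\le\varepsilon,\qquad t|\phi'(t)|\le\varepsilon,\qquad t^2|\phi''(t)|\le\varepsilon.\tag{3}$$
*If $t=0$, assume also that $\phi(s)$ is a multiple of $s^2$. Then:*

- *(i) $\theta\,g(x,u(x))\le h(y,v(y))$.*
- *(ii) If $t>0$ and $h(y,v(y))\le B$, then $-\phi''(t)\le K(1+|\phi'(t)|)$, where $K$ depends only on $\delta$ and $B$.*

**Proof.** Below, $C$, $C_*$ and the constants in $O(\cdot)$ depend only on the fixed data.

*Step 1: charts.* Choose finitely many holomorphic parametrizations $p:\{|a|<2\}\to M\subset\mathbb R^N$ whose images of the unit ball cover $M$. By Gram–Schmidt there is a complex matrix $S(a)$, smooth in $a$, such that $\omega$ is the identity matrix at the origin of the holomorphic chart
$$p_a(z)=p(a+S(a)z).$$
Let $\chi_a$ be the matrix of $\chi$ at the origin of this chart. It is continuous in $a$. By (H2), there is $\kappa>0$ such that $\chi_a-2\kappa I\in\mathcal C$ for all $|a|\le1$.

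If $\varepsilon$ is small, then $x=p(a)$ and $y=p(b)$ for a single $p$, with $|a|,|b|<1$ and $|a-b|\le Ct$. Let $Q$ be the real Hessian of $\phi(|p_a(z)-p_b(w)|)$ at $(0,0)$.

For a real quadratic form $X$ on $\mathbb C^n$, let $X^c$ be the complex Hessian of $X/2$. Thus $(|\cdot|^2)^c=I/2$. If $X\ge0$, then $X^c\ge0$ and $X(\xi)\le4|\xi|^2\operatorname{tr}X^c$.

Apply (V1) to $\theta u\circ p_a$ and $v\circ p_b$. By continuity of the equation, we obtain forms $X,Y$ with
$$\theta X(\xi)-Y(\zeta)\le Q(\xi,\zeta)+\varepsilon(|\xi|^2+|\zeta|^2),\tag{4}$$
$$F(\chi_a+X^c)\ge g(x,u(x)),\qquad F(\chi_b+Y^c)\le h(y,v(y)).\tag{5}$$

To compute $Q$ when $t>0$, put $\nu=(x-y)/t$ and $V(\sigma)=p_a(\sigma\xi)-p_b(\sigma\zeta)$. Differentiating $\phi(|V(\sigma)|)$ twice at $\sigma=0$ gives
$$Q(\xi,\zeta)=\phi''(t)(V'\cdot\nu)^2+\phi'(t)\left(\frac{|V'-(V'\cdot\nu)\nu|^2}{t}+V''\cdot\nu\right).\tag{6}$$

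*Step 2: moving the points in parallel.* Take $\zeta=\xi$ with $|\xi|=1$. Since $p_a$ depends smoothly on $a$, both $V'$ and $V''$ are $O(t)$. By (3) and (6), $Q(\xi,\xi)\le C\varepsilon$. This also holds if $t=0$, since then $V\equiv0$. Hence (4) gives
$$P:=Y-\theta X+2C_*\varepsilon|\cdot|^2\ \ge\ 0$$
for some $C_*>0$. Now write
$$\chi_b+Y^c=\theta(\chi_a+X^c)+(1-\theta)(\chi_b-2\kappa I)+(E+P^c),$$
where
$$E=2\kappa(1-\theta)I+\theta(\chi_b-\chi_a)-C_*\varepsilon I.$$
Choose $\varepsilon$ so small, depending only on $\delta$, that $E\ge\kappa\delta I$. Then all three summands lie in $\mathcal C$; for the first, this follows from (5) and $g>0$. By (2) and (5),
$$h(y,v(y))\ \ge\ \theta\,g(x,u(x))+F(\kappa\delta I+P^c).\tag{7}$$
This proves (i).

*Step 3: moving the points in opposite directions.* To prove (ii), we may assume $\phi''(t)<0$. Let $\mu$ be the largest eigenvalue of $P^c$. By (7),
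$$\kappa\delta\, f\Big(1+\frac{\mu}{\kappa\delta},1,\dots,1\Big)\le B.$$
So (H3) bounds $\mu$, and therefore $P\le K_1|\cdot|^2$ with $K_1=K_1(\delta,B)$.

Put $e=S(b)^{-1}(a-b)/t$, so that $|e|\le C$. By Taylor's formula,
$$Dp_b(0)e=Dp(b)\frac{a-b}{t}=\nu+O(t),$$
and hence also $Dp_a(0)e=\nu+O(t)$. For $(\xi,\zeta)=(e,-e)$ we thus have $V'=2\nu+O(t)$ and $V''=O(1)$. For small $\varepsilon$ this gives $(V'\cdot\nu)^2\ge1$, and (6) yields
$$Q(e,-e)\le\phi''(t)+C|\phi'(t)|.$$
Using (4) once more,
$$-K_1|e|^2\le-P(e)\le\theta X(e)-Y(-e)\le\phi''(t)+C|\phi'(t)|+2|e|^2.$$
This proves (ii). ∎

## 4. Comparison and compactness

**Lemma 2 (comparison).** *Let $u$ be a subsolution for $g$ and $v$ a supersolution for $h$. Then there are $x\in M$ and $s,s'\in\mathbb R$ with*
$$s-s'\ge\max_M(u-v),\qquad g(x,s)\le h(x,s').$$
*In particular, if $g=h$ is strictly increasing in its second variable, then $u\le v$.*

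**Proof.** Fix $\theta\in(0,1)$. For $j>0$, let $m_j$ be the maximum of $\theta u(x)-v(y)-j|x-y|^2$, attained at $(x_j,y_j)$. The numbers $m_j$ are nonincreasing and at least $\max(\theta u-v)$, so they converge. Therefore
$$j|x_j-y_j|^2\le2(m_{j/2}-m_j)\to0.$$
For large $j$, Lemma 1(i) applies with $\delta=1-\theta$. We obtain points $x_\theta,y_\theta$ with $|x_\theta-y_\theta|\le1-\theta$ and
$$\theta u(x_\theta)-v(y_\theta)\ge\max(\theta u-v),\qquad \theta\,g(x_\theta,u(x_\theta))\le h(y_\theta,v(y_\theta)).$$
Let $(x,s,s')$ be a limit point of $(x_\theta,u(x_\theta),v(y_\theta))$ as $\theta\to1$. ∎

**Lemma 3 (compactness).** *Fix $B>0$. Consider all $u\in C(M)$ with $\max u=0$ that solve $F(\chi+dd^cu)=h$ for some continuous $h:M\to(0,B]$. These functions are uniformly bounded and equicontinuous.*

**Proof.** Let $u$ be such a function, and put $L=-\min u$.

*Step 1: a two-point inequality.* Given $\delta\in(0,1)$, take $\varepsilon$ and $K$ from Lemma 1. Choose $r\in(0,\varepsilon]$ so small that
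$$\varepsilon/\sigma^2>K(1+\varepsilon/\sigma)\qquad\text{for }0<\sigma\le2r.$$
Let $0<\rho\le r$ and $0<\theta\le1-\delta$, and set
$$\phi(t)=\varepsilon\log(1+t/\rho),\qquad\text{so that}\quad \phi'(t)=\frac{\varepsilon}{\rho+t},\quad -\phi''(t)=\frac{\varepsilon}{(\rho+t)^2}.$$
For $0<t<r$, condition (3) holds but the conclusion of Lemma 1(ii) fails. Hence the maximum of $\theta u(x)-u(y)-\phi(|x-y|)$ is attained where $x=y$ or where $|x-y|\ge r$. In the first case it is at most $L-\theta L$. In the second it is at most $L-\phi(r)$. Thus
$$\theta u(x)-u(y)\le\phi(|x-y|)+L-\min\{\theta L,\phi(r)\}\qquad\text{for all }x,y\in M.\tag{8}$$

*Step 2: the uniform bound.* Take $\delta=1/2$ and $\rho=r$, so that $\phi(r)=\varepsilon\log2$. If $L\le2\phi(r)$, there is nothing to prove. Otherwise apply (8) with $\theta=\phi(r)/L$ and with $y$ a minimum point of $u$. It gives $\theta u(x)\le\phi(|x-y|)-\phi(r)$. Since $\phi(r/3)\le\phi(r)/2$, we get
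$$u(x)\le-L/2\qquad\text{whenever }|x-y|\le r/3.\tag{9}$$

Cover $M$, independently of $u$, by finitely many nonempty open sets $U$ of diameter at most $r/3$. For each $U$, choose a smooth function $\eta\ge0$ on $M$ with no critical point outside $U$. For example, take a Morse function and move its finitely many critical points into $U$ by a diffeomorphism, which is possible because $M$ is connected. Put $\psi_U=-e^{A\eta}$. For a large constant $A$,
$$\operatorname{tr}_\omega(\chi+dd^c\psi_U)=\operatorname{tr}_\omega\chi-Ae^{A\eta}\big(A|\partial\eta|_\omega^2+\operatorname{tr}_\omega dd^c\eta\big)<0\quad\text{on }M\setminus U.$$
So $F(\chi+dd^c\psi_U)=0$ on $M\setminus U$. Since $u$ is a subsolution for $h>0$, the maximum of $u-\psi_U$ must be attained in $U$.

Choose $U$ containing $y$. By (9) and $\max u=0$,
$$-\max\psi_U\le\max(u-\psi_U)\le-L/2-\min\psi_U.$$
Thus $L\le2\operatorname{osc}\psi_U$. In all cases $L\le L_0$, where $L_0$ is independent of $u$ and $h$.

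*Step 3: equicontinuity.* Let $\delta\in(0,1)$ be arbitrary. In Step 1 take $\theta=1-\delta$, and choose $\rho$ so small that $\phi(r)\ge L_0$. Since $u\le\theta u$, inequality (8) gives
$$u(x)-u(y)\le\varepsilon\log(1+|x-y|/\rho)+\delta L_0.$$
Here $\varepsilon$ and $\rho$ depend only on $\delta$ and $B$. As $\delta$ is arbitrary, the family is equicontinuous. ∎

## 5. Proof of the theorem

**Uniqueness.** Part 3 is contained in Lemma 2. If two constants $c,c'$ admit solutions in part 1, Lemma 2 gives $e^{G+c}\le e^{G+c'}$ at some point. Hence $c\le c'$, and $c=c'$ by symmetry.

**Approximate solutions.** Let $G\in C(M\times\mathbb R)$ be nondecreasing in its second variable; this includes the case $G=G(x)$. For $0<\tau\le1$ consider
$$F(\chi+dd^cu)=e^{G(x,u)+\tau u}.\tag{10}$$
Put $R=\max_M|G(\cdot,0)-\log F(\chi)|$. The constant $-R/\tau$ is a subsolution of (10), and $R/\tau$ is a supersolution. By Lemma 2, every subsolution is at most $R/\tau$.

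By (V2), the supremum $u_\tau$ of the subsolutions lying above $-R/\tau$ is a subsolution, and $(u_\tau)_*$ is a supersolution. Lemma 2 gives $u_\tau\le(u_\tau)_*$. So $u_\tau$ is a continuous solution of (10), with $|\tau u_\tau|\le R$.

**Part 1.** The function $u_\tau-\max u_\tau$ is a solution for the right-hand side
$$h_\tau(x)=e^{G(x)+\tau u_\tau(x)}\le e^{\max G+R}.$$
By Lemma 3 and the Arzelà–Ascoli theorem, there is a sequence $\tau\to0$ along which $u_\tau-\max u_\tau$ converges uniformly to some $u$, and $\tau\max u_\tau$ converges to some $c$. Since $\operatorname{osc}u_\tau$ is bounded, $\tau u_\tau\to c$ uniformly. By (V3), $u$ solves $F(\chi+dd^cu)=e^{G+c}$.

**Part 2.** (b)⇒(a). Let $\underline u$ be a bounded subsolution of (1). Since $G$ is nondecreasing, we may subtract a constant from $\underline u$ and increase $C_0$ so that $\underline u\le0\le C_0$. Then $\underline u$ is a subsolution and $C_0$ a supersolution of (10). By Lemma 2,
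$$\underline u\le u_\tau\le C_0.$$
In particular, the right-hand sides $e^{G(x,u_\tau)+\tau u_\tau}$ are uniformly bounded. By Lemma 3, the bounded family $(u_\tau)$ is equicontinuous. It converges uniformly along a sequence $\tau\to0$, and the limit solves (1) by (V3).

(a)⇒(c). Let $u$ solve (1), and put $s=\min u$ and $c=c(G(\cdot,s))$. Then $u$ is a subsolution for $e^{G(\cdot,s)}$, while part 1 provides a solution for $e^{G(\cdot,s)+c}$. Lemma 2 gives $c\ge0$.

(c)⇒(b). Suppose $c=c(G(\cdot,s))\ge0$. By part 1, there is a solution $w$ for $e^{G(\cdot,s)+c}$ with $\max w=s$. Since $G(x,w(x))\le G(x,s)+c$, it is a subsolution of (1).

Finally, if $e^{G(\cdot,C_1)}\le F(\chi)$, then the constant $C_1$ is a subsolution, so (b) holds. ∎
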